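# Global well-posedness of the chemical flooding system with adsorption for arbitrary saturation data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petrova and Rastegaev proved uniqueness of piecewise smooth solutions of the chemical flooding system whose shocks have viscous profiles, under positivity conditions on the saturation data. We extend their admissibility condition to bounded measurable solutions and prove global existence for all measurable data. We prove uniqueness and continuous dependence for arbitrary measurable saturation data, under a bounded variation condition on the concentration data. Arbitrary dry zones and interruptions of the water injection are allowed.

## 1. Introduction and main theorem

We study the system
$$s_t+f(s,c)_x=0,\qquad (cs+a(c))_t+(cf(s,c))_x=0,\qquad x,t>0, \tag{1}$$
with data $(s_0,c_0)$ at $t=0$ and $(s_b,c_b)$ at $x=0$. All states lie in $[0,1]^2$. Shocks are selected by the travelling waves of
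$$s_t+f_x=\varepsilon_c(As_x)_x,\qquad (cs+a)_t+(cf)_x=\varepsilon_c(cAs_x)_x+\varepsilon_dc_{xx}. \tag{2}$$
Here $A(s,c)$ is positive and Lipschitz, and the ratio $\varepsilon_c/\varepsilon_d$ is fixed. Put $B=\varepsilon_cA/\varepsilon_d$. We always assume:

* **(F)** $f\in C^1([0,1]^2)$, $f(0,c)=0$, $f(1,c)=1$, and $f_s>0$ for $0<s<1$.
* **(A)** $a\in C^2([0,1])$, $a(0)=0$, and $a'>0>a''$ on $(0,1)$.

For uniqueness we also use:

* **(C)** $f_s(0,c)=0$, and for some $s^f>0$ every $f(\cdot,c)$ is convex on $[0,s^f]$.
* **(D)** $\log a'(c_0)$ and $\log a'(c_b)$ have bounded variation on bounded intervals.

The hypotheses of [PR] imply (F), (A) and (C). If $a'(1)>0$, as for the Langmuir isotherm, then (D) holds whenever $c_0,c_b\in BV_{loc}([0,\infty))$.

### Previous results

Riemann problems for (1) were solved in [JW, BEPR, PR]. Matveenko and Rastegaev [MR] proved uniqueness for the initial-boundary value problem when $f$ is S-shaped and monotone in $c$.

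The strongest result I know is [PR, Theorem 1], which removes those two conditions on $f$. It gives uniqueness among *W-solutions*. These are piecewise $C^1$, have locally finitely many shocks and locally bounded $c_x$, and each of their shocks has a profile for (2). The theorem requires that
$$s_b\ge\delta>0,\qquad s_0\ge\delta\ \text{ on }[0,x^0),\qquad s_0=0\ \text{ on }[x^0,\infty) \tag{S}$$
for some $x^0\in[0,\infty]$. Removing (S) is left open in [MR, §2.1], and the case $s_b\equiv0$ is left open in [PR, Remark 1]. Neither paper proves existence beyond Riemann data.

More is known when $a\equiv0$: existence [T, GS], well-posedness for regular concentration data [TW], and uniqueness of a viscous limit when $s$ stays away from zero [BGS]. Compensated compactness also gives weak solutions of polymer systems [Lu], without uniqueness.

### Weak solutions and admissible jumps

A measurable pair $(s,c)$ is a *weak solution* if there are Lipschitz potentials $\varphi,\psi$, vanishing at the origin, such that
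$$d\varphi=f(s,c)\,dt-s\,dx,\qquad d\psi=c\,d\varphi-a(c)\,dx, \tag{3}$$
and whose values on the axes are obtained by integrating (3) with the data. This is the usual weak formulation. Write $\varphi_0(x)=\varphi(x,0)$ and $\varphi_b(t)=\varphi(0,t)$. The *wet set* is $\{\varphi>\varphi_0\}$, and its complement is the *dry set*.

Consider a jump of speed $v$ from $(s^-,c^-)$ on the left to $(s^+,c^+)$ on the right. If $c^-\neq c^+$, put
$$h=\frac{a(c^-)-a(c^+)}{c^--c^+},\qquad g(c)=a(c)-a(c^+)-h(c-c^+),\qquad F(z,c)=f(z,c)-v(z+h).$$
Then $h>0$, and $g>0$ strictly between $c^+$ and $c^-$. The Rankine–Hugoniot conditions read $F(s^\pm,c^\pm)=0$. The travelling waves of (2) solve
$$B(z,c)\,z'=F(z,c),\qquad c'=-v\,g(c). \tag{4}$$

A Rankine–Hugoniot jump is *admissible* in the following three cases.

1. *Oleinik jump:* $c^-=c^+=c$, and $(s^+-s^-)\,[f(z,c)-f(s^-,c)-v(z-s^-)]\ge0$ for all $z$ between $s^-$ and $s^+$.
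2. *Chemical shock:* $c^->c^+$, $v>0$, and an orbit of (4) joins $(m^-,c^-)$ to $(m^+,c^+)$, where $s^-\to m^-$ and $m^+\to s^+$ are Oleinik jumps of speed $v$, possibly trivial.
3. *Dry jump:* $s^-=s^+=v=0$.

Every jump that has a profile for (2) is admissible. Definition 4 below extends this notion to *admissible solutions* that are merely measurable.

**Theorem.** *Assume (F) and (A), and let the data be arbitrary measurable functions with values in $[0,1]$.*

1. **Existence.** *There is a global admissible solution.*
2. **Uniqueness.** *Under (C) and (D), it is unique.*
3. **Consistency.** *A weak solution that is piecewise $C^1$, or $BV_{loc}$ in the open quadrant, is admissible if for a.e. $t$ all its jumps are admissible. The converse holds if $c_0$ has at most countably many discontinuities.*
4. **Continuous dependence.** *Assume (C). Let a sequence of data converge in $L^1_{loc}$, with $\log a'(c_0^n)$ and $\log a'(c_b^n)$ uniformly bounded in supremum norm and total variation. Then $(\varphi_n,\psi_n)\to(\varphi,\psi)$ locally uniformly, $s_n\rightharpoonup s$ weakly-$*$, and $c_n\to c$ in $L^1_{loc}$.*
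5. **Without (C) and (D).** *If $c_0$ has at most countably many discontinuities, there is at most one admissible solution whose saturation is bounded away from zero on bounded parts of its wet set.*

Parts 2 and 3 have a consequence that does not involve the new definition. *Under (C) and (D), for arbitrary saturation data, there is at most one $BV_{loc}$ or piecewise $C^1$ weak solution whose shocks have profiles.* This removes (S), the piecewise smoothness and the bound on $c_x$ from [PR, Theorem 1].

Two borderline kinds of data not explicitly excluded in [PR] violate (D): concentrations of infinite variation, and concentrations approaching $1$ when $a'(1)=0$. For these I prove existence, but uniqueness only in the form of part 5. As in [PR], system (2) enters only through its travelling waves. Convergence of general solutions of (2) is not claimed.

**Method.** As in [PBS, MR], the concentration solves a scalar law in the coordinates $(x,\varphi)$. We then regard $\varphi$ as a solution of a Hamilton–Jacobi equation in this discontinuous medium; compare [BGS]. Two solutions are compared by delaying one of them in time. This could fail where $\varphi_t=f$ vanishes. The main new estimate, Lemma 8, shows that $\varphi_t$ is bounded below wherever one solution is ahead of the other.

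We use standard viscosity solution techniques and the structure theory of $BV$ functions [AFP]. We also use the following fact [KR]: in one space dimension, a Lipschitz a.e. solution of $\Psi_x+a(\Psi_p)=0$ is a viscosity solution if and only if $\zeta=\Psi_p$ is an entropy solution of $\zeta_x+a(\zeta)_p=0$.

## 2. The concentration in Lagrangian coordinates

Let $D=\{(x,p):x>0,\ p>\varphi_0(x)\}$. Parametrize $\Gamma=\partial D$ by $x-p$, so that it runs down the $p$-axis and then to the right. Define $\bar c$ a.e. on $\Gamma$ by
$$\bar c(x,\varphi_0(x))=c_0(x),\qquad \bar c(0,\varphi_b(t))=c_b(t),$$
and put $\bar c(0,p)=0$ for $p>\sup\varphi_b$. Let $\bar\psi$ be the primitive of $\bar c\,dp-a(\bar c)\,dx$ along $\Gamma$ that vanishes at the origin. Then $\psi=\bar\psi(x,\varphi)$ on both axes.

We use the Hopf–Lax formula
$$L(\xi,\pi)=\min_{0\le k\le1}\,(k\pi-a(k)\xi),\qquad \Psi(P)=\sup_{Q\in\Gamma}\,[\bar\psi(Q)+L(P-Q)]. \tag{5}$$
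For $P\in D$ and $Q\in\Gamma$, the minimizer $k=k(P-Q)$ is unique, and $\nabla L(P-Q)=(-a(k),k)$.

Let $K(P)$ be the set of values $k(P-Q)$ at maximizers $Q$, and let $I(P)=[c^+(P),c^-(P)]$ be its convex hull. For $P\in\Gamma$, let $I(P)$ be the convex hull of all limits of $k_n\in K(P_n)$ with $D\ni P_n\to P$. We refer to these objects as the *medium*.

If $K(P)$ has one element, we denote it by $\zeta(P)$. Otherwise $P\in D$ is a *shock point*. It is *regular* if $K(P)$ has exactly two elements.

We say that a sequence of media *has the jump $(c^-,c^+)$ at $P_0=(x_0,p_0)$* if there are increasing Lipschitz functions $\gamma_n$, converging uniformly near $x_0$ to some $\gamma$ with $\gamma(x_0)=p_0$, such that:

* as $n\to\infty$ and $P\to P_0$, we have $I_n(P)\to\{c^-\}$ above the graph of $\gamma_n$, $I_n(P)\to\{c^+\}$ below it, and $c_n^\pm(P)\to c^\pm$ on it;
* all but countably many points $P$ of the graph are regular, and at those points $\gamma_n'$ exists and equals the chord slope $h$ of the pair $c_n^\pm(P)$.

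**Lemma 1.**

(a) *$\Psi$ is Lipschitz, equals $\bar\psi$ on $\Gamma$, and is a viscosity solution of $\Psi_x+a(\Psi_p)=0$ in $D$. The sets $K(P)$ are nonempty and $K$ has closed graph. Off the shock points, $\Psi$ is differentiable and $d\Psi=\zeta\,dp-a(\zeta)\,dx$.*

(b) *Let $k\in K(P)$. The segment of slope $a'(k)$ drawn leftwards from $P$ first meets $\Gamma$ at a maximizer $Q$. We call it a ray with foot $Q$. At its interior points $K=\{k\}$, so rays do not cross. Moreover $\bar c(Q-)\le k\le\bar c(Q+)$, each inequality holding when the limit exists.*

(c) *There are at most countably many irregular shock points. The graph of a nonincreasing function contains at most countably many shock points.*

(d) *If $c_0$ is continuous at $x>0$, then $I(x,\varphi_0(x))=\{c_0(x)\}$.*

(e) *Let $\Gamma_n\to\Gamma$ and $\bar\psi_n\to\bar\psi$ locally uniformly; the sequence may be constant. If $P_n\to P_0\in D$, all limits of $k_n\in K_n(P_n)$ lie in $K(P_0)$. If $P_0$ is regular, the sequence has the jump $(c^-(P_0),c^+(P_0))$ at $P_0$.*

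*Proof.* (a) Let $Q$ precede $Q'$ on $\Gamma$, and write $Q'-Q=(\xi,\pi)$. Then
$$L(Q'-Q)=\pi-a(1)\xi\le\bar\psi(Q')-\bar\psi(Q)\le0=-L(Q-Q').$$
So $\Psi=\bar\psi$ on $\Gamma$, and $\Psi$ is Lipschitz because $L$ is.

The derivative along $\Gamma$ of the bracket in (5) has the sign of $k(P-Q)-\bar c(Q)$. Consider the compact arc of points $Q$ to the left of $P$ for which $QP$ has slope in $[a'(1),a'(0)]$. We have $k=1$ before this arc and $k=0$ after it. So the maximum, and every element of $K(P)$, is attained on the arc.

Thus $\Psi$ is locally the maximum of a compact family of $C^1$ solutions. This gives the closed graph, the differentiability statement and the subsolution property. An a.e. solution with a concave Hamiltonian is also a supersolution.

(b) The bounds on $k$ follow from the sign of the derivative just computed. Since $L$ is additive along a segment, the first point of $\Gamma$ on the segment from $P$ to a maximizer is again a maximizer. Let $P'$ be interior to the ray, and let $Q'$ be a maximizer for $P'$. Superadditivity of $L$ gives
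$$\Psi(P)\ge\bar\psi(Q')+L(P-Q')\ge\Psi(P')+L(P-P')\ge\Psi(P).$$
Equality forces $k(P'-Q')=k(P-P')=k$.

(c) If $K(P)$ has three elements, the corresponding vectors $(-a(k),k)$ span a nondegenerate triangle. For a rational vector $w$ inside it, $P$ is a strict local minimum of $\Psi-\langle w,\cdot\rangle$. Any function has at most countably many strict local minima.

The extreme rays of a shock point, together with $\Gamma$, bound a nonempty open region strictly below and to the left of that point. Since rays do not cross, these regions are disjoint for shock points on one nonincreasing graph.

(d) Take rays from $P_n\to P=(x,\varphi_0(x))$, with feet $Q_n\to Q$ and values $k_n\to k$. If $Q=P$, then $k=c_0(x)$ by the sign argument in (b). Otherwise $QP$ is a horizontal piece of $\Gamma$, $k=1$, and $\bar\psi(P)-\bar\psi(Q)=-a(1)|P-Q|$. Then $\bar c=1$ a.e. on $QP$, so again $k=c_0(x)$.

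(e) Limits of maximizers are maximizers, which gives the first claim. At a regular $P_0$, cut $\Gamma$ at a point $Q$ with $c^+<k(P_0-Q)<c^-$, and cut $\Gamma_n$ at the same parameter. Then $\Psi_n=\max(\Psi_n^-,\Psi_n^+)$, where $\Psi_n^\pm$ are the maxima over the two parts. As $n\to\infty$ and $P\to P_0$, their maximizing values of $k$ tend to $c^\pm$. Hence
$$\nabla(\Psi_n^--\Psi_n^+)\to(c^--c^+)(-h,1).$$
The zero set of $\Psi_n^--\Psi_n^+$ is therefore the required graph. At its regular points both $\Psi_n^\pm$ are differentiable, which gives the slope. ∎

Let $\varphi$ be Lipschitz, nonincreasing in $x$, and satisfy $\varphi\ge\varphi_0$. By Lemma 1(c), the formula
$$c=\zeta(x,\varphi)\ \text{ on }\{\varphi>\varphi_0\},\qquad c=c_0(x)\ \text{ on }\{\varphi=\varphi_0\} \tag{6}$$
defines $c$ a.e. The chain rule gives
$$d[\Psi(x,\varphi)]=c\,d\varphi-a(c)\,dx\quad\text{a.e.} \tag{7}$$

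The *entropy condition* for a weak solution is that, for every smooth convex $e$ and $b'=a'e'$,
$$(s\,e(c)+b(c))_t+(f\,e(c))_x\le0\quad\text{in the wet set}. \tag{8}$$

**Lemma 2.** *A weak solution satisfies (8) if and only if it satisfies (6).*

*Proof.* Assume (6). Since $\zeta$ is an entropy solution, the mollifications $e^\epsilon,b^\epsilon$ of $e(\zeta),b(\zeta)$ satisfy $e^\epsilon_x+b^\epsilon_p\le0$. Evaluating them at $(x,\varphi)$, we get
$$(se^\epsilon+b^\epsilon)_t+(fe^\epsilon)_x=f\cdot(e^\epsilon_x+b^\epsilon_p)\le0.$$
The limit is (8), because $\zeta$ is continuous at $(x,\varphi(x,t))$ for a.e. wet $(x,t)$.

Conversely, assume (8). Since $|\psi_t|\le\varphi_t$, we have $\psi=\tilde\Psi(x,\varphi)$ for a function $\tilde\Psi$ on the set swept by the graphs of $\varphi(\cdot,t)$. Moving along a graph and then vertically shows that $\tilde\Psi$ is Lipschitz. It equals $\bar\psi$ on the swept part of $\Gamma$.

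Let $D'=\{(x,p)\in D:p<\sup_t\varphi(x,t)\}$, an open set. The substitution $p=\varphi(x,t)$, $dp=f\,dt$ in (3) gives $d\tilde\Psi=\tilde\zeta\,dp-a(\tilde\zeta)\,dx$ a.e. in $D'$, where $\tilde\zeta(x,\varphi)=c$ a.e. on $\{f>0\}$. Testing (8) with $G(x,\varphi)$, where $0\le G\in C_c^\infty(D')$, gives
$$0\le\iint f\,[e(c)G_x+b(c)G_p]\,dx\,dt=\iint[e(\tilde\zeta)G_x+b(\tilde\zeta)G_p]\,dx\,dp .$$
So $\tilde\Psi$ is a viscosity solution in $D'$.

For $P\in D'$, the part of $D$ below and to the left of $P$ lies in $D'$. The comparison principle on this part needs no data on the top and right sides, since $a$ is nondecreasing. Hence $\tilde\Psi=\Psi$ in $D'$, and $\psi=\Psi(x,\varphi)$ by continuity. Comparing (3) with (7) gives (6), because $c\mapsto cs+a(c)$ is injective. ∎

## 3. Admissible solutions

For test functions only, extend $f$ by $f(z,c)=0$ for $z\le0$ and $f(z,c)=(2-z)^+$ for $z\ge1$. Extend $B$ to be constant in $z$ on each side of $[0,1]$.

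Fix $c^+<c^-$. A *plane* $(z,q)$ is the function $q\tau-z\xi$. A *wedge* $(z^-,z^+,v)$, with $z^\pm>0$ and $v\ge0$, is the function
$$W(\xi,\tau)=hv\tau-z^\pm(\xi-v\tau)\qquad\text{for }\pm(\xi-v\tau)\ge0 .$$
The potential of a chemical shock is the wedge $(s^-,s^+,v)$. For a path $Z(c)$, put
$$\mathcal R_v[Z]=v\,\big(Z+h-B(Z,c)\,g(c)\,Z'\big)-f(Z,c).$$
The orbits of (4) solve $\mathcal R_v[Z]=0$.

A wedge is a *superwedge* if some continuous, piecewise $C^1$ path with $Z(c^\pm)=z^\pm$ has $\mathcal R_v[Z]>0$ on $[c^+,c^-]$, for both one-sided derivatives. It is a *subwedge* if the same holds with $\mathcal R_v[Z]<0$. We use three properties.

* **Openness.** Both notions survive small changes of $z^\pm$, $v$ and $c^\pm$. Reparametrize the path affinely and add a small affine function.
* **Monotonicity.** A superwedge remains one when $v$ increases, because $\mathcal R_v$ is affine in $v$ and $\mathcal R_0\le0$. A subwedge remains one when $v$ decreases. Indeed, it has $0<z^\pm<2$, and its path has $Z'>0$ wherever $Z\in\{0,2\}$. So $0<Z<2$ and $\mathcal R_0[Z]<0$.
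* **Gluing.** Let $v>0$, and follow a path in the direction of decreasing $c$. At an interior value of $c$, a path with $\mathcal R_v>0$ may jump upwards, and a path with $\mathcal R_v<0$ may jump downwards. A sufficiently steep segment replaces the jump, since $g>0$ there.

**Lemma 3.** *Let $0\le v_2<v<v_1$, and let $m^\pm\in(0,1]$ satisfy $f(m^\pm,c^\pm)=v(m^\pm+h)$. Then $(m^-,m^+,v_1)$ is a superwedge or $(m^-,m^+,v_2)$ is a subwedge.*

*Proof.* By monotonicity we may assume $v_2>0$. Within a small distance $\rho$ of $c^\pm$, the constants $m^\pm$ satisfy $\mathcal R_{v_1}>0>\mathcal R_{v_2}$. Solve $\mathcal R_v[Z]=0$ on $[c^++\rho,c^--\rho]$ with $Z(c^--\rho)=m^-$.

If $Z(c^++\rho)<m^+$, the same holds for the solution of $\mathcal R_v=\epsilon$ with small $\epsilon>0$. That solution has $\mathcal R_{v_1}>0$, and gluing gives a superwedge.

Otherwise $0<Z<2$ as above. Then $\mathcal R_{v_2}[Z]=(v_2/v-1)f(Z,c)<0$, and gluing gives a subwedge. ∎

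A plane or wedge $W$ *touches $u$ from above* at $(x,t)$ if
$$u(x+\xi,t+\tau)\le u(x,t)+W(\xi,\tau)+o(|\xi|+|\tau|).$$
Touching from below is defined symmetrically. We consider Lipschitz functions $u\ge\varphi_0$ with $-2\le u_x\le0\le u_t\le1$. Put $P=(x,u(x,t))$.

* The *upper test* at $(x,t)$ requires $q\le\max_{I(P)}f(z,\cdot)$ for every plane touching from above. If $P$ is regular, it also requires that no superwedge for $c^\pm(P)$ touch from above.
* The *lower test* requires $q\ge\min_{I(P)}f(z,\cdot)$ for every plane touching from below. If $P$ is regular, it also requires that no subwedge touch from below.

A *subsolution* passes the upper test at every $x>0$, for a.e. $t$. A *supersolution* passes the lower test in the same sense. Encoding an interface condition by a small family of piecewise linear tests is in the spirit of [AKR, IM].

**Definition 4.** A weak solution is *admissible* if it satisfies (8) and $\varphi$ is both a subsolution and a supersolution.

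The next lemma uses the crossing argument of [PR, Lemma 2].

**Lemma 5.** *Let $\bar W$ be one of the following:*

* *a subwedge;*
* *a plane with $z\ge0$ and $0\le q\le\min_{[c^+,c^-]}f(z,\cdot)$;*
* *the potential of a chemical shock.*

*Then no superwedge lies above $\bar W$, and every plane $(z,q)$ above $\bar W$ has $q\le\max_{[c^+,c^-]}f(z,\cdot)$. For a chemical shock, the symmetric statements from below also hold.*

*Proof.* Write $\bar W$ in wedge form, with slopes $s^\pm$ and speed $v$. In each case there is a path $M$ with $\mathcal R_v[M]\le0$ on $(c^+,c^-)$: the given path, a constant, or the orbit. Let $m^\pm$ be its end values.

A superwedge above $\bar W$ has the same speed, and $z^-\ge s^-$, $z^+\le s^+$. It also has $F(z^\pm,c^\pm)<0$. It follows that $z^->m^-$ and $z^+<m^+$. In the first two cases this is because $m^\pm=s^\pm$ and $F(s^\pm,c^\pm)\ge0$. In the third it is because Oleinik's condition gives $F(\cdot,c^-)\ge0$ on $[s^-,m^-]$ and $F(\cdot,c^+)\ge0$ on $[m^+,s^+]$, whenever these intervals are nonempty.

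So the path $Z$ of the superwedge crosses $M$. At the first zero of $Z-M$, the left derivatives satisfy $Z'\ge M'$. Hence $\mathcal R_v[Z]\le\mathcal R_v[M]\le0$, a contradiction.

The claim about planes is trivial if $\bar W$ is a plane. Otherwise a plane above $\bar W$ is the wedge $(z,z,v)$. If $q>\max f(z,\cdot)$, the constant path makes it a superwedge. Reversing the inequalities gives the last statement. ∎

## 4. Proof of part 3

For a.e. $t$, every point $(x,t)$ is an approximate continuity point or an approximate jump point of $(s,c)$. Each jump satisfies the Rankine–Hugoniot conditions. Its speed is finite, because $(s,cs+a(c))$ determines $(s,c)$. At these points, $\varphi$ agrees to first order with the potential of the constant state or of the jump.

By the chain rule, the left side of (8) is concentrated on jumps with $c^-\ne c^+$. Its density with respect to $dt$ is
$$-v\int_{c^+}^{c^-}g\,e''\,dc. \tag{9}$$

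**Admissible jumps give an admissible solution.** By (9), condition (8) holds, so (6) holds. Since $s=0$ a.e. on the dry set, each limiting state with positive saturation has its concentration in $I(P)$.

The plane tests are then immediate at continuity points and dry jumps. At Oleinik jumps they follow from Oleinik's inequality, and at chemical shocks from Lemma 5.

If $P$ is regular, then (6) and Lemma 1(e) show that $(x,t)$ is a jump with concentrations $c^\pm(P)$. For a chemical shock, the wedge tests follow from Lemma 5. At a dry jump $\nabla\varphi=0$, and no wedge with positive slopes can touch.

**The converse.** Irregular shock points, and points $(x,\varphi_0(x))$ with $c_0$ discontinuous at $x$, form a countable set. At a jump that is not dry, $t$ is an endpoint of a level set of $\varphi(x,\cdot)$. So we may discard the countably many times at which such a jump lies over this set.

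If $c^-=c^+$, then $I(P)=\{c^\pm\}$, and the plane tests give Oleinik's inequality. Otherwise $v>0$, $P$ is regular, and $c^\pm=c^\pm(P)$. It remains to construct the orbit.

Fix a solution $c(\xi)$ of the second equation in (4). It tends to $c^\pm$ exponentially as $\xi\to\pm\infty$. Consider the solutions $z(\xi)$ of the first equation, parametrized by $z(0)\in\mathbb R$. Near $\pm\infty$, a level at which $F(\cdot,c^\pm)\neq0$ is crossed in only one direction. On an interval of zeros of $F(\cdot,c^\pm)$ we have the integrable bound $|z'|\le C|c-c^\pm|$. So the limits $m^\pm=z(\pm\infty)$ exist, and they are zeros of $F(\cdot,c^\pm)$ when finite.

Define four sets of initial values by the existence of a level $y>0$ as follows:
$$O_1:\ s^-<y<m^-,\ F(y,c^-)<0;\qquad O_2:\ m^+<y<s^+,\ F(y,c^+)<0;$$
$$O_3:\ m^-<y<s^-,\ F(y,c^-)>0;\qquad O_4:\ s^+<y<m^+,\ F(y,c^+)>0.$$
They are open, by one-directional crossing. Clearly $O_1\cap O_3=O_2\cap O_4=\emptyset$.

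Suppose a solution lies in $O_1\cap O_2$. Perturb it on a large compact subinterval of $(c^+,c^-)$ to a solution of $\mathcal R_v=\epsilon$, and glue it to the two constant levels. This gives a superwedge touching $\varphi$ from above, which is impossible. In the same way $O_3\cap O_4=\emptyset$.

Thus $O_1\cup O_4$ and $O_2\cup O_3$ are disjoint open sets. They contain $[2,\infty)$ and $(-\infty,0]$ respectively. So some solution lies in none of the four sets. Since $F<0$ at the levels $0$ and $2$, this solution stays in $(0,2)$. Its limits are joined to $s^\pm$ by Oleinik jumps, by the definition of the $O_i$.

Finally, $z\le1$. The number $F(1,c)$ does not depend on $c$. If it is positive, a solution exceeding $1$ lies in $O_4$. Otherwise $F<0$ above $1$, and such a solution lies in $O_1$. ∎

## 5. Stability of the tests and existence

**Lemma 6.** *Let $u_n$ be subsolutions in a sequence of media, possibly translated and dilated. Suppose $u_n\to u$ uniformly near $(x_0,t_0)$, and put $P_0=(x_0,u(x_0,t_0))$.*

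(i) *Suppose all limits of $k_n\in I_n(P_n)$, $P_n\to P_0$, lie in a compact interval $J$. Then every plane touching $u$ from above at $(x_0,t_0)$ has $q\le\max_Jf(z,\cdot)$.*

(ii) *Suppose the media have the jump $(c^-,c^+)$ at $P_0$. Then no superwedge touches $u$ from above at $(x_0,t_0)$.*

*The symmetric statements hold for supersolutions. In particular, subsolutions and supersolutions pass their tests at every point.*

*Proof.* Translate so that $x_0=t_0=u(0,0)=0$. We choose $\epsilon$ small, then $\rho$ small, then $n$ large, and we work on $-\rho\le t\le0$.

(i) Suppose $q>\max_Jf(z,\cdot)$. Put
$$e_n(t)=\max_{|x|\le\rho}\,[u_n(x,t)+zx-\epsilon x^2/\rho]-(q-\epsilon)t .$$
Then $e_n(-\rho)<-\epsilon\rho/2$ and $\liminf_n e_n(0)\ge0$. Whenever $e_n(t)>-\epsilon\rho/2$, the maximum is attained at an interior point $x$. For a.e. such $t$, the plane $(z-2\epsilon x/\rho,\ e_n'+q-\epsilon)$ touches $u_n$ from above there. The plane test gives $e_n'<0$, a contradiction.

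(ii) Suppose the superwedge $(z^-,z^+,v)$ touches $u$ from above. Put $z_\epsilon^\pm=z^\pm\mp\epsilon$. Then $(z_\epsilon^-,z_\epsilon^+,v-\epsilon)$ is a superwedge for all concentration pairs near $c^\pm$. The functions
$$w_y(x)=\gamma_n(y)-z_\epsilon^\pm(x-y),\qquad\pm(x-y)\ge0, \tag{10}$$
increase with $y$ at a rate bounded above and below. Let $Y_n(t)$ be the least $y$ such that $u_n(\cdot,t)\le w_y$ on $|x|\le(v+2)\rho$. It is Lipschitz and nondecreasing. Put $e_n=Y_n-(v-\epsilon)t$.

We have $\liminf_n e_n(0)\ge0$. The function $w_{vt}$ exceeds the touching wedge by $\epsilon|x-vt|$, up to an error $o(\rho)$. So there is $\epsilon_1>0$, independent of $\rho$, such that $e_n(t)<-\epsilon_1\rho$ when $t=-\rho$, and also whenever contact occurs at an endpoint.

It suffices to show $Y_n'\le v-\epsilon$ for a.e. $t$ with interior contact. There are three cases.

* If contact occurs away from the apex $x=Y_n$, the plane test gives $(z^\pm_\epsilon+h+o(1))Y_n'\le f(z_\epsilon^\pm,c^\pm)+o(1)$. Hence $Y_n'<v-\epsilon$.
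* If it occurs at a regular apex, the wedge $(z_\epsilon^-,z_\epsilon^+,Y_n')$ touches $u_n$ from above. Monotonicity gives $Y_n'<v-\epsilon$.
* The apex is irregular only when $Y_n$ lies in a countable set, and $Y_n'=0$ a.e. there.

For supersolutions, reverse the signs of $\epsilon$ and take the greatest $y$ with $w_y\le u_n$. Only the last case needs a new argument. Now $z_\epsilon^\pm\in(0,2)$, so $f\ge2\mu>0$ for all slopes between them and all $c$. A mollification of $w_y$, plus $\mu t$ and a constant, is then a strict lower barrier for $u_n$, by (i). Hence $Y_n$ is strictly increasing while there is no endpoint contact. So the apex is irregular at only countably many such times. ∎

**Proof of part 1.** We use Perron's method [I]. Let $\mathcal S$ be the set of subsolutions equal to $\varphi_0$ and $\varphi_b$ on the axes.

A function that is locally independent of $t$ passes the upper test. Indeed, touching planes have $q=0$, and a superwedge has $W(0,\tau)<0$ for $\tau<0$. A maximum of two functions passes the test wherever a function attaining the maximum does. With Lemma 5, this shows that $\max(\varphi_0(x),\varphi_b(t)-x)\in\mathcal S$.

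The function $\varphi=\sup\mathcal S$ is a locally uniform limit of finite maxima. So $\varphi\in\mathcal S$ by Lemma 6.

Suppose $\varphi$ fails the lower test at an interior point. Translate that point and the value of $\varphi$ there to zero.

* If the plane $(z,q)$ violates the test, then $0\le q<1$ and $0<z<2$. On $|x|<\rho$, $t>-\rho$, put
$$w=\delta-zx-\epsilon x^2/\rho+(q+\epsilon)\min(t,0).$$
* If the subwedge $(z^-,z^+,v)$ violates it, use (10) with the curve $\gamma$ and $z_\epsilon^\pm=z^\pm\pm\epsilon$. On $|x|<(v+2)\rho$, $t>-\rho$, put
$$w=w_{y(t)}(x),\qquad y(t)=\delta+(v+\epsilon)\min(t,0).$$

Choose $\epsilon$, then $\rho$, then $\delta$ small. Then $w(0,0)>0$. Also $w<\varphi$ on the bottom and sides of the strip: for $t\le0$ by the touching inequality, and for $t>0$ because $\varphi_t\ge0$.

The function $w$ obeys the required gradient bounds. Where $w\ge\varphi$, it passes the upper test for $t>0$ because it is stationary, and for a.e. $t<0$ by openness and Lemma 5. So $\max(\varphi,w)\in\mathcal S$, a contradiction. Hence $\varphi$ is a supersolution.

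Next we show $\varphi_x\ge-1$. The function $u=\varphi+x-t$ is nonincreasing in $t$, and $u(\cdot,0)$ is nondecreasing. Since $f(1,c)=1$, it satisfies $u_t\ge-C|u_x|$ in the viscosity sense. The minimum principle on $[x_1,\infty)\times[0,t_1]$ gives $u\ge u(x_1,t_1)$ there, as required.

Put $s=-\varphi_x$, define $c$ by (6), and put $\psi=\Psi(x,\varphi)$. The plane tests give $\varphi_t=f(s,c)$ a.e. on the wet set. On the dry set $\varphi_t=0$ a.e., and the lower test forces $s=0$. By (7) and Lemma 2, $(s,c)$ is an admissible solution. ∎

## 6. Comparison in a frozen medium

A *frozen medium* is either constant, or equal to $c^-$ above a line of slope $h$ and to $c^+<c^-$ below it. In a frozen medium we use the plane tests off the line and the wedge tests on it.

**Lemma 7.** *Let $u,w$ be functions on $\mathbb R^2$ with $x$-derivatives in $[-1,0]$ and $t$-derivatives in $[0,1]$. In a frozen medium, let $u$ pass the upper test and $w$ the lower test at every point. Let $\Lambda>0$. If $u\le w$ on $\{\Lambda x+t\le-1,\ t\le0\}$, then $u\le w$ on $\{t\le0\}$.*

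*Proof.* Take the line to be $p=hx$. In the constant case take $h=1$. Define $X(r,t)$ and $Y(r,t)$ by
$$hX-u(X,t)=r=hY-w(Y,t).$$
They are Lipschitz and nondecreasing in $t$, with $r$-derivatives in $[1/(1+h),1/h]$.

For $\pm r>0$, the plane tests say that $X_t\le H^\pm(X_r)$ and $Y_t\ge H^\pm(Y_r)$ in the viscosity sense, where
$$H^\pm(\pi)=\pi f(1/\pi-h,c^\pm).$$
A wedge becomes $v\tau+r/(z^\pm+h)$. On $[1/(1+h),\infty)$ the functions $H^\pm$ are Lipschitz, and monotonicity of $f$ gives
$$H^\pm(\beta\pi)\le\beta H^\pm(\pi)\qquad(\beta\ge1). \tag{11}$$

Suppose $X>Y$ at some point with $t<0$. Put $\lambda=\Lambda Y+t+1$. Wherever $X>Y$ and $t\le0$, we have $\lambda>0$ and
$$h(X-Y)\le(u-w)(Y,t)\le\lambda/\Lambda .$$
Let $n(r)\ge0$ be smooth, vanish near $0$, tend to infinity with $|r|$, and satisfy $|n'|\le1$. For large $\lambda_*$ and $0<\delta'\ll\delta\ll1$, the function
$$X-Y-\frac{\delta}{\lambda_*-\lambda}-\frac\delta{|t|}-\delta'n(r)$$
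attains a positive maximum on $\{t<0,\ \lambda<\lambda_*\}$.

Following [LS], replace $X$ by its sup-convolution in $t$, and $Y$ by its inf-convolution in $t$, with a small parameter. The tests are preserved by translation invariance. There is still a positive maximum, at a point $(r_0,t_0)$ with $\lambda>-1$. At this point put
$$\mu=\frac{\delta}{(\lambda_*-\lambda)^2}\ge\frac{\delta}{(\lambda_*+1)^2},\qquad\beta=1+\Lambda\mu .$$

*Case 1: $r_0\neq0$, or the medium is constant.* Doubling the variables gives limiting test gradients $(\pi_1,v_1)$ for $X$ and $(\pi_2,v_2)$ for $Y$ with
$$v_1\le H(\pi_1),\qquad v_2\ge H(\pi_2),\qquad|\pi_1-\beta\pi_2|\le\delta',\qquad v_1\ge\beta v_2+\mu .$$
By (11), $\mu\le\delta'\operatorname{Lip}H$. This is false for small $\delta'$.

*Case 2: $r_0=0$.* Since $X$ is semiconvex and $Y$ is semiconcave in $t$, the derivatives $v_1=X_t(0,t_0)$ and $v_2=Y_t(0,t_0)$ exist. They satisfy $v_1>\beta v_2\ge0$. For the same reason, all one-sided time derivatives of $X$ and $Y$ tend to $v_1$ and $v_2$ as $(r,t)\to(0,t_0)$. Thus
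$$X(r,t_0+\tau)-X(0,t_0)=\bar X(r)+v_1\tau+o(\tau),$$
where $\bar X(r)=X(r,t_0)-X(0,t_0)$, and similarly for $Y$. Maximality gives $\bar X\le\beta\bar Y+o(r)$.

Let $U^\pm$ and $V^\pm$ be the closed intervals of limit points of $\bar X(r)/r$ and $\bar Y(r)/r$ as $r\to\pm0$. We claim that
$$H^\pm\ge v_1\ \text{ on }U^\pm,\qquad H^\pm\le v_2\ \text{ on }V^\pm. \tag{12}$$
Penalizing by a large multiple of $(t-t_0)^2$ shows that $v_1-o(1)\le H^+(\bar X')$ in the viscosity sense as $r\downarrow0$. If $\pi$ is interior to $U^+$, then $\bar X-\pi r$ has local maxima accumulating at $0$. If $U^+=\{\pi\}$, then for each $\epsilon>0$ the function $\bar X-\pi r-\epsilon(r-\rho)^2/\rho$ has an interior maximum on $[0,2\rho]$ for small $\rho$. In both cases $H^+(\pi)\ge v_1$, and continuity covers the endpoints. The other three assertions in (12) are proved in the same way.

On the right, $\min U^+\le\beta\min V^+$. By (11) and (12), $U^+$ does not meet $[\min V^+,\beta\min V^+]$. So $U^+$ lies strictly below $V^+$.

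On the left, $\max U^-\ge\beta\max V^-$, and the two intervals are disjoint by (12). So $U^-$ lies strictly above $V^-$.

Fix $v\in(v_2,v_1)$. Choose $\pi^\pm$ strictly between $U^\pm$ and $V^\pm$ with $H^\pm(\pi^\pm)=v$, and put $m^\pm=1/\pi^\pm-h$. Then $\bar X\le\pi^\pm r\le\bar Y$ for small $\pm r>0$. So the wedge $(m^-,m^+,v_1)$ touches $X$ from above, and $(m^-,m^+,v_2)$ touches $Y$ from below. This contradicts Lemma 3. ∎

## 7. A lower bound where one solution is ahead

**Lemma 8.** *Assume (C) and (D). Let $\varphi$ and $\chi$ be the first potentials of two admissible solutions with the same data. For all $R,T>0$ there is $\eta>0$ such that, for each $x\le R$,*
$$\varphi_t(x,t)\ge\eta\quad\text{for a.e. }t\le T\text{ with }\varphi(x,t)>\chi(x,t). \tag{13}$$

The proof measures distances between graphs along rays, on which the concentration is constant. A weight built from the variation of the data compensates for changes in the direction of the rays.

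*Proof.* **Step 1: constants and weights.** Consider the rays from points of $D$ with $x\le R$ and $p\le\varphi_b(T)$. Their feet lie on a compact arc of $\Gamma$ on which $\log a'(\bar c)$ has bounded variation. By Lemma 1(b), their slopes are at least some $h_0>0$.

For a ray with foot $Q$ and value $k$, let $V$ be the essential variation of $\log a'(\bar c)$ on the part of the arc before $Q$, plus $|\log a'(k)-\log a'(\bar c(Q-))|$. Then $V$ depends continuously on the ray, and $0\le V\le V_*$ for some finite $V_*$. If ray 1 lies above ray 2, Lemma 1(b) shows that their slopes satisfy
$$|\log h_1-\log h_2|\le V_2-V_1. \tag{14}$$

Choose $s_*\in(0,s^f)$ so that $f_s\le\min_cf(s^f,c)$ on $[0,s_*]\times[0,1]$. By (C), every tangent to $f(\cdot,c)$ at a point of $[0,s_*]$ then lies below the graph on all of $[0,1]$. Put
$$q_0=\frac{h_0\min_cf(s_*,c)}{s_*+h_0}>0 .$$

**Step 2: the functional.** Extend both potentials to $x<0$ by their values at $x=0$. Let $0\le t\le t'\le T$ and $x\le R$, with $P=(x,\varphi(x,t'))\in D$. Choose a ray from $P$, of slope $h$.

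Descend from $P$ along the line of this ray. Let $\ell$ be the drop in $p$ needed to reach the graph of $\varphi(\cdot,t)$. Let $d$ be the drop needed to reach the graph of $\chi(\cdot,t')$, with $d=0$ if $P$ is not above that graph. We claim that, for every $\epsilon>0$,
$$\mathcal J:=e^{-V}\min\{d,\ q_0(t'-t)\}-e^V\ell-\epsilon t'\le0. \tag{15}$$
This proves the lemma with $\eta=q_0e^{-2V_*}$. Indeed, $\ell\le\varphi(x,t')-\varphi(x,t)$, and $d>0$ wherever $\varphi>\chi$. Let $\epsilon\to0$ and then $t\uparrow t'$.

We record two geometric facts. First, the graphs are nonincreasing, so the drops $d_1,d_2$ from one point to one graph along slopes $h_1\le h_2$ satisfy
$$d_1\le d_2\le(h_2/h_1)\,d_1. \tag{16}$$
Second, if $d>0$, the graph of $\chi(\cdot,t')$ is met on the ray itself, at a point with $x>0$. This holds because $\chi\ge\varphi_0$ and $\chi(0,t')\ge\varphi(x,t')$.

Suppose (15) fails. Where $\mathcal J$ exceeds a positive constant, $d$ is bounded below, so $P$ stays in a compact subset of $D$. Hence $\mathcal J$ attains a positive maximum, at some $P_0,t_0,t_0'$ and some ray. By (14) and (16), we may take this to be the uppermost ray from $P_0$. Let $k,h,V_0,Q$ be its value, slope, weight and foot.

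Let $P_1$ and $P_2$ be the points where this ray meets the graphs of $\varphi(\cdot,t_0)$ and $\chi(\cdot,t_0')$. Positivity of $\mathcal J$ gives $\ell<d$ and $t_0<t_0'$. So $P_1\in D$, and therefore $t_0>0$.

**Step 3: freezing the direction.** Let $r=hx-p+\text{const}$ vanish on the ray. For $u\in\{\varphi,\chi\}$, let $\hat u(r,t)$ be the height at which the graph of $u(\cdot,t)$ meets the line with label $r$. For small $r\le0$ and $\tau'\le\tau\le0$, put
$$\Delta_0=\hat\varphi(r,t_0'+\tau')-\hat\varphi(0,t_0'),$$
$$\Delta_1=\hat\varphi(r,t_0+\tau)-\hat\varphi(0,t_0),$$
$$\Delta_2=\hat\chi(r,t_0'+\tau')-\hat\chi(0,t_0').$$

The three displaced points lie on or above the ray, and not to the right of $P_0,P_1,P_2$ respectively. Rays do not cross, $K$ has closed graph, and our ray is uppermost. So for $r<0$, the interval $I$ at the displaced points tends to $\{k\}$ near $P_0$ and $P_1$. The same holds near $P_2$ if $P_2\ne Q$. By Lemma 1(b), it also holds if $P_2=Q$ and $k=\bar c(Q-)$.

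In the remaining case, $P_2=Q$ and $k>\bar c(Q-)$. Then all rays from the displaced points near $P_0$ have foot $Q$, since a nearby earlier foot would give a value close to $\bar c(Q-)$. The graph of $\chi(\cdot,t')$ passes through $Q$ for all $t'\le t_0'$. So $d$ is the height above $Q$, and in this case we redefine $\Delta_2=0$.

Evaluate $\mathcal J$ at the displaced point near $P_0$, with times $t_0+\tau$ and $t_0'+\tau'$. Its ray lies on or above ours. By (14) and (16), replacing its slope and weight by $h$ and $V_0$ does not increase $\mathcal J$. In the special case above, we change the slope only in the term $\ell$.

Put $\omega=e^{-2V_0}\le1$ and $\epsilon'=\epsilon e^{-V_0}$. Maximality now gives
$$\omega\min\{\Delta_0-\Delta_2,\ q_0(\tau'-\tau)\}\le\Delta_0-\Delta_1+\epsilon'\tau'.$$
Equivalently,
$$\Delta_1\le\max\{(1-\omega)\Delta_0+\omega\Delta_2,\ \ \Delta_0+\omega q_0(\tau-\tau')\}+\epsilon'\tau'. \tag{17}$$

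**Step 4: an upper bound for $\Delta_1$.** Put $y=s/(s+h)\in[0,1/(1+h)]$ and
$$H(y)=(1-y)\,f\Big(\frac{hy}{1-y},\,k\Big).$$
At the displaced points with $r<0$, the equation gives $\hat u_r=-y$ and $\hat u_t=H(y)+o(1)$ a.e. Integrate along almost every segment parallel to the one from $(r,\tau')$ to the origin, and use continuity. This gives
$$\Delta_0,\ \Delta_2\le\Phi(r,\tau')+o(|\tau'|),\qquad\Phi(r,\tau')=\max_y\,[-yr+H(y)\tau'].$$
Since $\Phi\ge0$, the bound also covers the case $\Delta_2=0$.

The passage from $f$ to $H$ preserves lines and their order. So on $[0,s_*/(s_*+h)]$, the function $H$ is convex and its tangents lie below its whole graph. On this interval $H'=(s+h)f_s-f>0$ for $y>0$, and $H$ runs from $0$ to at least $q_0$. Choose $y_*$ in it with $H(y_*)=\omega q_0$, and put
$$b_*=H'(y_*)>0,\qquad\Phi_*(r,\tau)=\max_{0\le y\le y_*}[-yr+H(y)\tau].$$

Take $\tau'=\min(\tau,r/b_*)$. The tangent at $y_*$ shows the following. If $\tau'=\tau$, the maximum defining $\Phi(r,\tau')$ is attained in $[0,y_*]$. If $\tau'=r/b_*$, it is attained at $y_*$. In both cases
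$$\Phi(r,\tau')+\omega q_0(\tau-\tau')\le\Phi_*(r,\tau).$$
Since $|\tau'|$ is comparable to $|r|+|\tau|$, (17) yields some $\sigma>0$ with
$$\Delta_1(r,\tau)\le\Phi_*(r,\tau)-2\sigma(|r|+|\tau|) \tag{18}$$
for all small $r,\tau\le0$.

**Step 5: contradiction.** Let $\tilde\Phi$ be a mollification of $\Phi_*$. By Jensen's inequality, its gradient has the form $(-y,\nu)$ with $0\le y\le y_*$ and $\nu\ge H(y)$. On a small triangle $\{r,\tau<0,\ |r|+|\tau|<\rho\}$, put
$$G=\tilde\Phi+\sigma\tau+\frac\delta{|r|}+\frac\delta{|\tau|}.$$

Take $\delta$ and the mollification radius small. By (18), $\Delta_1-G\le-\sigma\rho/2$ on the outer side of the triangle. It tends to $-\infty$ on the other two sides. Since $\Delta_1(0,0)=0$, it exceeds $-\sigma\rho/2$ somewhere near the origin. So it has an interior maximum.

At that maximum $0\le-G_r\le y\le y_*$ and $G_\tau\ge H(y)+\sigma$. But the upper plane test for $\varphi$ gives
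$$G_\tau\le H(-G_r)+o(1)\le H(y)+o(1)\qquad(\rho\to0).$$
This contradiction proves (15). ∎

## 8. Uniqueness and continuous dependence

**Proof of parts 2 and 5.** Let $\varphi,\chi$ be the first potentials of two admissible solutions with the same data. In both parts, $c_0$ has at most countably many discontinuities and (13) holds. For part 2, (13) is Lemma 8. For part 5, it holds because $\{\varphi>\chi\}$ lies in the wet set of $\varphi$.

We prove $\varphi\le\chi$. By symmetry the potentials then agree, and (3) and (6) determine $(s,c)$.

Fix $R,T$. Take $\eta\le1$ from (13) for $[0,R+T]\times[0,T]$, and put $\Lambda=2/\eta$. Extend $\varphi$ to $t<0$ by $\varphi_0$; it remains a subsolution. For $0\le\lambda\le\Lambda R+T$, define
$$S_\lambda=\{x\ge0,\ 0\le t\le T,\ \Lambda x+t\le\lambda\},$$
$$\theta(\lambda)=\min\{\theta\ge0:\ \varphi(x,t-\theta)\le\chi(x,t)\text{ on }S_\lambda\}.$$
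The function $\theta$ is nondecreasing, $\theta\le T$, and $\theta(0)=0$. We must show that $\theta\equiv0$.

If $\varphi(x,t_*)>\chi(x,t)$ with $t_*\le t$, then $t_*>0$ and $\varphi>\chi$ on $\{x\}\times[t_*,t]$. So (13) gives
$$\varphi(x,t')>\chi(x,t)+\eta(t'-t_*)\qquad(t_*\le t'\le t). \tag{19}$$

*The delay is Lipschitz.* A point of $S_{\lambda+\delta}$ can be moved left by at most $\delta/\Lambda$ into $S_\lambda$ or onto the axis $x=0$. Hence $\varphi(x,t-\theta(\lambda))\le\chi(x,t)+\delta/\Lambda$ on $S_{\lambda+\delta}$. By (19),
$$\theta(\lambda+\delta)\le\theta(\lambda)+\frac{\delta}{\Lambda\eta}=\theta(\lambda)+\frac\delta2 .$$
So $\theta$ is Lipschitz, and $\lambda-\theta(\lambda)$ is strictly increasing.

*Choice of a contact point.* Suppose $\theta\not\equiv0$. Then uncountably many $\lambda_1$ have $\theta_1=\theta(\lambda_1)>0$ and $\theta'(\lambda_1)>0$. Take one, and put $\alpha=\theta'(\lambda_1)/2$. For small $\delta$ there is $(x_\delta,t_\delta)\in S_{\lambda_1+\delta}\setminus S_{\lambda_1}$ with
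$$\varphi(x_\delta,t_\delta-\theta_1-\alpha\delta)>p_\delta:=\chi(x_\delta,t_\delta). \tag{20}$$
Along a subsequence, $(x_\delta,t_\delta,p_\delta)\to(x_1,t_1,p_1)$ with $\Lambda x_1+t_1=\lambda_1$. By (19) and the definition of $\theta_1$,
$$\varphi(x_1,t_1-\theta_1)=p_1=\chi(x_1,t_1),\qquad\varphi(x_1,t)>p_1\ \text{ for }t>t_1-\theta_1 .$$
In particular $x_1>0$, since the boundary values agree. Also $t_1\ge\theta_1>0$.

The point $P_1=(x_1,p_1)$ determines $t_1-\theta_1$, as the last time at which $\varphi(x_1,\cdot)=p_1$. It therefore determines $\lambda_1-\theta(\lambda_1)$, and hence $\lambda_1$. So we can choose $\lambda_1$ such that $P_1$ avoids any given countable set. By Lemma 1(c) and (d), we may assume that $I(P_1)$ is a single point or that $P_1$ is regular.

*Blow-up.* Put
$$u_\delta(\xi,\tau)=\frac{\varphi(x_\delta+\delta\xi,\ t_\delta-\theta_1+\delta\tau)-p_\delta}{\delta},\qquad w_\delta(\xi,\tau)=\frac{\chi(x_\delta+\delta\xi,\ t_\delta+\delta\tau)-p_\delta}{\delta}.$$
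Then $w_\delta(0,0)=0$, and $u_\delta\le w_\delta$ where $\Lambda\xi+\tau\le-1$ and $\tau\le0$. This gives $u_\delta(0,0)\le1$. By (19) and (20), $u_\delta(0,0)\ge\alpha\eta$.

Along a subsequence, $u_\delta\to u$ and $w_\delta\to w$ locally uniformly on $\mathbb R^2$. The rescaled media tend to a frozen medium. Indeed, if $P_1$ is regular, the rescaled shock curve either tends to a line of slope $h$ or leaves every bounded set.

By Lemma 6, $u$ and $w$ satisfy the hypotheses of Lemma 7. Hence $\alpha\eta\le u(0,0)\le w(0,0)=0$, a contradiction. ∎

**Proof of part 4.** The limit data satisfy (D), and all rays have slopes bounded below by one positive constant. Pass to a subsequence along which $\varphi_n$, $\Gamma_n$ and $\bar\psi_n$ converge locally uniformly, and the variation measures of $\log a'(c_0^n)$ converge weakly. Let $\varphi$ be the limit of $\varphi_n$.

The limit of $\bar\psi_n$ equals $\bar\psi$, except possibly on $\{x=0,\ p>\sup\varphi_b\}$. By the lower bound on slopes, that part of $\Gamma$ does not affect the medium near any point $(x,\varphi(x,t))$ with $x>0$. So Lemmas 1(e) and 6 show that $\varphi$ passes both tests at every wet point.

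Now let $(x,t)$ be a dry point. If $x$ is not an atom of the limiting variation measure, then $c_0^n(x_n\pm)\to c_0(x)$ whenever $x_n\to x$. By Lemma 1(b), $I_n(P_n)\to\{c_0(x)\}$ whenever $P_n\to(x,\varphi_0(x))$, and Lemma 6 applies again.

At each of the countably many atoms, use Lemma 6(i) with $J=[0,1]$. For all dry times but one, $\varphi(x,\cdot)$ is locally constant, so touching planes have $q=0$. The plane tests with $q=0$ do not depend on $J$, because the zero set of $f(\cdot,c)$ does not depend on $c$.

Thus $\varphi$ is a subsolution and a supersolution. By the last paragraph of the proof of part 1, it is the potential of an admissible solution. The convergence of the sets $I_n$ gives $c_n\to c$ a.e. Also $\psi_n=\Psi_n(x,\varphi_n)\to\psi$ locally uniformly, and $s_n=-\partial_x\varphi_n\rightharpoonup s$. By part 2 the limit is unique, so the whole sequence converges. ∎
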